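\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Unimodality of pure $O$-sequences with prescribed type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counting the divisors of a monomial by degree gives a unimodal sequence. In other words, a pure $O$-sequence is unimodal if its last entry, called its type, equals one. Migliore, Nagel and Zanello asked for the largest type up to which all pure $O$-sequences are unimodal. We show that the answer is two. Every pure $O$-sequence of type two is unimodal, in any number of variables, while one of type three can have arbitrarily many peaks. The answer is also two in each fixed codimension $r\ge 6$, and it is two or three in codimensions four and five.
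\end{abstract}
\maketitle

\section{Introduction}

The goal of this paper is to determine when the last entry of a pure $O$-sequence forces it to be unimodal. Take $k$ distinct monomials of degree $d$, and let $h_j$ be the number of monomials of degree $j$ that divide at least one of them. Then $(h_0,\dots,h_d)$ is a \emph{pure $O$-sequence} of \emph{type} $h_d=k$ and \emph{codimension} $h_1$. Stanley \cite{Sta} introduced these sequences and conjectured that they include the $h$-vectors of all matroid independence complexes.

Hibi \cite{Hib} proved that the first half of a pure $O$-sequence is nondecreasing. The second half can be wild. Boij, Migliore, Mir\'o-Roig, Nagel and Zanello \cite{BMMNZ} constructed pure $O$-sequences with arbitrarily many peaks, already in three variables. Their examples have large type, whereas sequences of type one are symmetric and unimodal. This contrast leads to the following problem, which is among those posed in the survey of Migliore, Nagel and Zanello \cite{MNZ}.

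\begin{question}\label{q:main}
What is the largest $k$ such that all pure $O$-sequences of type at most $k$ are unimodal, either in arbitrary codimension or in a fixed codimension?
\end{question}

To our knowledge, the earlier positive results beyond type one concern at most four variables. Type two in three variables was settled in \cite{BMMNZ} by means of the weak Lefschetz property. Boyle proved unimodality for type three in three variables \cite{Boy3} and for type two in four variables \cite{Boy4}. Zanello \cite{Zan} studied the parallel question for log-concavity, and a proof of log-concavity for type two in three variables was announced in \cite{Tso}. On the negative side, \cite{BMMNZ} contains a nonunimodal example of type $14$ in three variables.

Our focus on the last entry follows the work of Castillo and Samper \cite{CS} on matroid complexes with prescribed top $h$-number. They use the fact that an independence complex with $h_d=k$ is covered by $k$ PS-spheres, and they bound the whole complex by comparing the $h$-polynomials of such spheres. A pure order ideal with $h_d=k$ is covered by $k$ boxes. These boxes and their intersections are enumerated by exactly the $h$-polynomials of PS-spheres. The comparison in \cite{CS} is coefficient by coefficient, and it controls size. We prove a finer comparison of the same polynomials, Proposition~\ref{prop:compare}, which controls shape.

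\subsection{Type two}
The weak Lefschetz property can fail for type two once there are four variables \cite{BMMNZ}. Unimodality survives.

\begin{theorem}\label{thm:two}
Every pure $O$-sequence of type at most two is unimodal. Moreover, it is strictly decreasing from its first strict descent on.
\end{theorem}

The proof applies to any number of monomials, provided that all pairs of them have the same greatest common divisor (Theorem~\ref{thm:sunflower}).

\subsection{Type three}
One more monomial changes the picture completely.

\begin{theorem}\label{thm:three}
For all $k\ge3$ and $M\ge1$ there is a pure $O$-sequence of type $k$ with at least $M$ peaks.
\end{theorem}

Thus the answer to Question~\ref{q:main} in arbitrary codimension is two. Example~\ref{ex:explicit} gives three monomials for which the failure of unimodality can be checked by hand.

\subsection{Fixed codimension}
For $r\ge 3$ let $\tau(r)$ be the answer to Question~\ref{q:main} in codimension $r$. The results quoted above give $3\le\tau(3)\le13$ and $\tau(4)\ge2$.

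\begin{theorem}\label{thm:fixed}
We have $\tau(r)=2$ for all $r\ge6$, and $2\le\tau(r)\le3$ for $r=4,5$.
\end{theorem}

We do not determine $\tau(3)$, $\tau(4)$ or $\tau(5)$ exactly. We also observe that fixing both the type and the codimension bounds the number of peaks, whatever the degree (Proposition~\ref{prop:finite}).

Section 2 sets up the notation and the two families of order ideals that we use. Sections 3, 4 and 5 prove Theorems~\ref{thm:two}, \ref{thm:three} and \ref{thm:fixed}, in that order. Section 6 collects what remains open.

\section{Definitions and notation}

We identify a monomial with its exponent vector and follow \cite{BMMNZ} for general terminology.

\subsection{Order ideals}
Let $\Nn=\{0,1,2,\dots\}$ and order $\Nn^r$ coordinatewise. The \emph{degree} of $u\in\Nn^r$ is $|u|=u_1+\dots+u_r$, and $u\wedge v$ is the coordinatewise minimum. An \emph{order ideal} is a finite nonempty down-closed set $X\subset\Nn^r$. It is \emph{pure} of degree $d$ if all its maximal elements have degree $d$.

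For $j\in\Zz$ let $h_j(X)$ be the number of elements of $X$ of degree $j$. Put
\[
h(X,t)=\sum_j h_j(X)t^j,\qquad \Delta h_j(X)=h_j(X)-h_{j-1}(X).
\]
The number of \emph{peaks} is the number of changes from positive to negative in the sequence $(\Delta h_j)_{j\in\Zz}$, with zeros ignored. The sequence $(h_j)$ is \emph{unimodal} if it has one peak.

We need one result from the literature.

\begin{theorem}[Hibi \cite{Hib}]\label{thm:hibi}
If $X$ is pure of degree $d$, then $h_i(X)\le h_j(X)$ whenever $0\le i\le j\le d-i$. In particular, $h_i(X)\le h_{i+1}(X)$ for $i<d/2$.
\end{theorem}

\subsection{Boxes}
The \emph{box} of $u\in\Nn^r$ is $[u]=\{v\in\Nn^r:v\le u\}$. Writing $h_u(j)=h_j([u])$, we have
\[
\sum_j h_u(j)t^j=\prod_{i=1}^r(1+t+\dots+t^{u_i}),\qquad h_u(j)=h_u(|u|-j).
\]
This product is the $h$-polynomial of a join of boundaries of simplices, that is, of a PS-sphere in the sense of Chari \cite{Cha}.

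\begin{definition}
The \emph{drop sequence} of $u$ is the function $\delta_u:\Zz\to\Zz$ given by
\[
\delta_u(j)=\begin{cases}h_u(j)-h_u(j+1)&\text{if } j\ge|u|/2,\\ 0&\text{otherwise.}\end{cases}
\]
\end{definition}

So $\delta_u$ is the $g$-vector of the corresponding PS-sphere, read backwards. For instance, $u=(1,1,1,1)$ gives $h_u=(1,4,6,4,1)$, and $\delta_u$ takes the values $2,3,1$ at $j=2,3,4$.

\subsection{Log-concave sequences}
A finitely supported function $s:\Zz\to\Nn$ is \emph{log-concave} if its support is an interval and $s(j)^2\ge s(j-1)s(j+1)$ for all $j$. The ratios of consecutive positive terms are then nonincreasing, so
\begin{equation}\label{eq:lc}
s(i)s(j)\ge s(i-1)s(j+1)\qquad\text{for all } i\le j.
\end{equation}

\subsection{Staircases}
For integers $p,N\ge1$ define the \emph{staircase}
\[
Y_{p,N}=\{(a,b)\in\Nn^2:\lfloor a/N\rfloor+\lfloor b/N\rfloor<p\}.
\]
Its maximal elements are $(iN-1,(p+1-i)N-1)$ for $1\le i\le p$. Hence, for any vector $w$, the product $Y_{p,N}\times[w]$ is pure of type $p$ and degree $(p+1)N-2+|w|$.

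\begin{lemma}\label{lem:stair}
Let $W$ be the cardinality of $[w]$, and let $Z$ be the degree of a uniformly random element of $[w]$. Then
\[
\Delta h_j(Y_{p,N}\times[w])=W\Big(\Prob(Z\le j)-(p+1)\,\Prob(Z\le j-pN)+p\,\Prob\big(Z\le j-(p+1)N\big)\Big).
\]
In particular, this difference equals $W$ when $|w|\le j<pN$.
\end{lemma}

\begin{proof}
Cutting the staircase into $N\times N$ squares gives
\[
(1-t)^2h(Y_{p,N},t)=(1-t^N)^2\sum_{i=0}^{p-1}(i+1)t^{iN}=1-(p+1)t^{pN}+p\,t^{(p+1)N}.
\]
Multiply by $h([w],t)/(1-t)=W\sum_j\Prob(Z\le j)t^j$ and compare coefficients.
\end{proof}

\section{Type two}

This section proves Theorem~\ref{thm:two}. The main step compares the drop sequence of a box with that of any smaller box.

\begin{proposition}\label{prop:compare}
Let $u\in\Nn^r$.
\begin{enumerate}
\item The sequence $\delta_u$ is nonnegative and log-concave. It is positive exactly at the integers $j$ with $\max(|u|/2,u_1,\dots,u_r)\le j\le|u|$.
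\item If $v\le u$ and $i\le j$, then $\delta_v(i)\,\delta_u(j)\ge\delta_v(j)\,\delta_u(i)$.
\end{enumerate}
\end{proposition}

The second part is a monotone likelihood ratio property, as in the theory of total positivity \cite{Kar}. We prove both parts by adding one coordinate at a time. The following recursion is the Clebsch--Gordan rule for $\mathfrak{sl}_2$ in elementary form.

\begin{lemma}\label{lem:rec}
Let $u=(w,\alpha)$ with $w\in\Nn^{r-1}$ and $\alpha\in\Nn$. Put $n=|w|$ and $\ell(y)=\max(y,n-y)$. Then for every $x\in\Zz$,
\[
\delta_u(x)=\sum_{z=\ell(x-\alpha)}^{x}\delta_w(z),
\]
where an empty sum is zero.
\end{lemma}

\begin{proof}
Let $a=\ell(x-\alpha)$. If $2x<n+\alpha$, then $a\ge n-x+\alpha>x$ and both sides vanish. Otherwise $n/2\le a\le x$. From $h_u(x)=\sum_{i=0}^\alpha h_w(x-i)$ and the symmetry of $h_w$ we get
\[
\delta_u(x)=h_w(x-\alpha)-h_w(x+1)=h_w(a)-h_w(x+1),
\]
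and the stated sum telescopes to this value.
\end{proof}

\begin{lemma}\label{lem:step}
Let $u=(w,\alpha)$ and $u^+=(w,\alpha+1)$. Suppose that $\delta_w$ is nonnegative and log-concave. If $\delta_u(x)>0$, then
\begin{align}
\delta_u(x)\,\delta_{u^+}(x+1)&\ge\delta_u(x+1)\,\delta_{u^+}(x),\label{eq:R1}\\
\delta_u(x)\,\delta_{u^+}(x)&\ge\delta_u(x-1)\,\delta_{u^+}(x+1).\label{eq:R2}
\end{align}
\end{lemma}

\begin{proof}
Write $s=\delta_w$ and $T(b,c)=\sum_{z=b}^c s(z)$. This sum is nonincreasing in $b$ and nondecreasing in $c$. With $\ell$ as in Lemma~\ref{lem:rec}, put
\[
a=\ell(x-\alpha),\qquad a'=\ell(x-\alpha-1),\qquad a''=\ell(x-\alpha+1).
\]
One of $a',a''$ equals $a+1$, and the other is at least $a-1$. By Lemma~\ref{lem:rec},
\begin{gather*}
\delta_u(x-1)=T(a',x-1),\qquad \delta_u(x)=T(a,x),\qquad \delta_u(x+1)=T(a'',x+1),\\
\delta_{u^+}(x)=T(a',x),\qquad \delta_{u^+}(x+1)=T(a,x+1).
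\end{gather*}
Since $\delta_u(x)>0$, we have $a\le x$. Apply \eqref{eq:lc} to the pairs $(a,z)$ and to the pairs $(z,x)$, and sum over $a\le z\le x$. This gives
\begin{align}
s(a)\,T(a,x)&\ge s(a-1)\,T(a+1,x+1),\label{eq:T1}\\
s(x)\,T(a,x)&\ge s(x+1)\,T(a-1,x-1).\label{eq:T2}
\end{align}

We first prove \eqref{eq:R1}. If $a''=a+1$, then its left side minus its right side is at least
\[
T(a,x)T(a,x+1)-T(a+1,x+1)T(a-1,x)=s(a)T(a,x)-s(a-1)T(a+1,x+1).
\]
This is nonnegative by \eqref{eq:T1}. If instead $a'=a+1$, then the difference is at least
\[
T(a,x)T(a,x+1)-T(a-1,x+1)T(a+1,x)=s(a)T(a,x+1)-s(a-1)T(a+1,x).
\]
This is no smaller than the previous expression, so it is nonnegative too.

Inequality \eqref{eq:R2} is trivial if $a'\ge x$, because then $\delta_u(x-1)=0$. If $a'<x$, its left side minus its right side equals
\[
T(a,x)T(a',x)-T(a',x-1)T(a,x+1)=s(x)T(a,x)-s(x+1)T(a',x-1).
\]
This is nonnegative by \eqref{eq:T2}, since $a'\ge a-1$.
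\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
We prove (1) by induction on $r$. For $r=0$ the drop sequence is $1$ at $0$ and vanishes elsewhere. Now let $u=(w,\alpha)$ and $n=|w|$. By induction $\delta_w$ is nonnegative and log-concave, and it is supported on the integers from $b=\max(\lceil n/2\rceil,w_1,\dots,w_{r-1})$ to $n$. Lemma~\ref{lem:rec} shows that $\delta_u\ge0$, and that $\delta_u(x)>0$ exactly when
\[
\max(x-\alpha,\;n-x+\alpha,\;b)\le\min(x,n).
\]
This condition says that $\max((n+\alpha)/2,\alpha,b)\le x\le n+\alpha$, which is the claimed support.

It suffices to check log-concavity when $\delta_u$ is positive at $x-1$, $x$ and $x+1$. The formulas in the proof of Lemma~\ref{lem:step} then give
\[
\delta_{u^+}(x)\ge\delta_u(x-1)>0,\qquad \delta_{u^+}(x+1)\ge\delta_u(x)>0.
\]
Multiply \eqref{eq:R1} by \eqref{eq:R2} and cancel $\delta_{u^+}(x)\delta_{u^+}(x+1)$. The result is $\delta_u(x)^2\ge\delta_u(x-1)\delta_u(x+1)$.

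For (2) we may assume that $\delta_v(j)\delta_u(i)>0$. Then $i\ge\max(|u|/2,u_1,\dots,u_r)$ and $j\le|v|$. By (1), for every vector $c$ with $v\le c\le u$, the sequence $\delta_c$ is positive at all integers from $i$ to $j$. Drop sequences do not depend on the order of the coordinates. Hence \eqref{eq:R1} shows that for $i\le x<j$ the ratio $\delta_c(x+1)/\delta_c(x)$ does not decrease when one coordinate of $c$ is raised by one. Passing from $v$ to $u$ by such steps, we get
\[
\frac{\delta_v(x+1)}{\delta_v(x)}\le\frac{\delta_u(x+1)}{\delta_u(x)}\qquad(i\le x<j).
\]
The product of these inequalities is (2).
\end{proof}

We can now prove a statement slightly more general than Theorem~\ref{thm:two}.

\begin{theorem}\label{thm:sunflower}
Let $u^1,\dots,u^k$ be distinct vectors of degree $d$, with $k\ge2$, and suppose that $u^a\wedge u^b=v$ for all $a\ne b$. Let $X=[u^1]\cup\dots\cup[u^k]$. If $h_i(X)>h_{i+1}(X)$, then $h_j(X)>h_{j+1}(X)$ for all $j$ with $i\le j\le d$.
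\end{theorem}

\begin{proof}
Any two of the boxes meet in $[v]$, so $h_j(X)=\sum_a h_{u^a}(j)-(k-1)h_v(j)$. Put $A=\sum_a\delta_{u^a}$ and $B=(k-1)\delta_v$. Since $|v|\le d$, we have
\[
h_j(X)-h_{j+1}(X)=A(j)-B(j)\qquad\text{for } j\ge d/2.
\]
Suppose that $h_i(X)>h_{i+1}(X)$. Theorem~\ref{thm:hibi} gives $i\ge d/2$, so $A(i)>B(i)\ge0$. Let $i\le j\le d$. The support of each $\delta_{u^a}$ is an interval ending at $d$, so $A(j)>0$. Summing Proposition~\ref{prop:compare}(2) over the $k$ boxes gives $B(j)A(i)\le B(i)A(j)$. Therefore
\[
B(j)\le\frac{B(i)}{A(i)}\,A(j)<A(j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Type one follows from Proposition~\ref{prop:compare}(1) and the symmetry of $h_u$. For type two, apply Theorem~\ref{thm:sunflower} with $v=u^1\wedge u^2$.
\end{proof}

\section{Type three}

A staircase with two corners keeps growing until about two thirds of its degree. A box with many sides can finish the steepest part of its descent before then. We begin with an example in which the two effects have nearly the same size.

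\begin{example}\label{ex:explicit}
Let $X$ be generated by the three monomials
\[
x^{717}y^{358}z_1\cdots z_{29},\qquad x^{358}y^{717}z_1\cdots z_{29},\qquad (w_1\cdots w_6)^{184},
\]
all of degree $1104$. The first two generate $Y_{2,359}\times[(1,\dots,1)]$, which meets the third box only in degree zero. By Lemma~\ref{lem:stair} and the symmetry of the third box,
\[
\Delta h_j(X)=2^{29}-c(1105-j)\qquad(29\le j\le717),
\]
where $c(i)$ is the coefficient of $t^i$ in $(1-t^{185})^6/(1-t)^5$. We have $2^{29}=536{,}870{,}912$ and
\begin{align*}
c(412)&=\tbinom{416}{4}-6\tbinom{231}{4}+15\tbinom{46}{4}=538{,}872{,}405,\\
c(388)&=\tbinom{392}{4}-6\tbinom{207}{4}+15\tbinom{22}{4}=523{,}158{,}245.
\end{align*}
Hence $h_{692}>h_{693}$ and $h_{716}<h_{717}$, so the sequence is not unimodal.
\end{example}

To obtain many peaks we make the rise of the staircase and the fall of the box cancel to leading order. The remainder is a difference of two tail probabilities, and we make that difference oscillate.

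For a vector $\alpha=(\alpha_1,\dots,\alpha_m)$ of positive integers, let
\[
F_\alpha(y)=\Prob(\alpha_1U_1+\dots+\alpha_mU_m\le y),
\]
where the $U_i$ are independent and uniform on $[0,1]$. This function is continuous. It vanishes for $y\le0$ and equals $1$ for $y\ge|\alpha|$.

\begin{lemma}\label{lem:tails}
Let $M\ge1$ and $m=4M$. There are vectors $\alpha,\beta$ of $m$ positive integers with $\prod_i\alpha_i=\prod_i\beta_i$, and integers $0<y_1<\dots<y_{2M}\le|\alpha|+|\beta|$, such that $F_\beta(y_l)-3F_\alpha(y_l)$ is positive for odd $l$ and negative for even $l$.
\end{lemma}

\begin{proof}
For $y>0$ put $G_\alpha(y)=\prod_i\min(1,y/\alpha_i)$. If $\sum_i\alpha_iU_i\le y$, then each summand is at most $y$. Conversely, the sum is at most $y$ if each summand is at most $y/m$. Thus
\begin{equation}\label{eq:FG}
m^{-m}G_\alpha(y)\le F_\alpha(y)\le G_\alpha(y).
\end{equation}

Fix an integer $L>3m^m$ and set $y_l=L^{3l}$. For $1\le l\le2M$ consider the two pairs $(y_l/L,\,y_lL)$ and $(y_l,\,y_l)$. If $l$ is odd, put the first pair in $\alpha$ and the second in $\beta$. If $l$ is even, do the opposite. The two pairs have the same product, so $\prod_i\alpha_i=\prod_i\beta_i$.

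Now evaluate $G_\alpha$ and $G_\beta$ at $y_l$. Each pair with index $l'<l$ contributes the factor $1$, and each pair with index $l'>l$ contributes $(y_l/y_{l'})^2$. The two pairs with index $l$ contribute $1/L$ and $1$ respectively. So $G_\beta(y_l)/G_\alpha(y_l)$ is $L$ for odd $l$ and $1/L$ for even $l$. By \eqref{eq:FG}, the ratio $F_\beta(y_l)/F_\alpha(y_l)$ is at least $L/m^m>3$ in the first case, and at most $m^m/L<3$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $\alpha,\beta$ and the $y_l$ from Lemma~\ref{lem:tails}, and set
\[
D=|\alpha|-|\beta|,\qquad b=2(|\alpha|+|\beta|),\qquad a=2b+D,\qquad \gamma=4(b+D).
\]
The integers $a,b,\gamma$ all exceed $|\alpha|+|\beta|$. They satisfy
\begin{equation}\label{eq:balance}
3a+|\alpha|+2\gamma=2b+|\beta|+3\gamma,\qquad 2a+\gamma=2b+\tfrac32\gamma.
\end{equation}
For a positive integer $n$ define
\[
w'=(n\alpha_1-1,\dots,n\alpha_m-1,\underbrace{1,\dots,1}_{2\gamma n}),\qquad
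w''=(n\beta_1-1,\dots,n\beta_m-1,\underbrace{3,\dots,3}_{\gamma n}).
\]
The boxes $[w']$ and $[w'']$ have the same cardinality $W=4^{\gamma n}n^m\prod_i\alpha_i$. Place
\[
X'=Y_{2,an}\times[w']\qquad\text{and}\qquad X''=Y_{1,bn}\times[w'']
\]
on disjoint sets of variables. They have the same degree $d$ by the first identity in \eqref{eq:balance}. So $X=X'\cup X''$ is pure of type three, and $\Delta h_j(X)=\Delta h_j(X')+\Delta h_j(X'')$ for $j\ge2$.

Let $Z'$ and $Z''$ be the degrees of uniformly random elements of $[w']$ and $[w'']$. The last $2\gamma n$ coordinates contribute to $Z'$ a sum with mean $\gamma n$ and variance $O(n)$. The last $\gamma n$ coordinates contribute to $Z''$ a sum with mean $\frac32\gamma n$ and variance $O(n)$. Therefore, as $n\to\infty$,
\[
\frac{Z'}{n}-\gamma\longrightarrow\sum_i\alpha_iU_i,\qquad \frac{Z''}{n}-\tfrac32\gamma\longrightarrow\sum_i\beta_iU_i
\]
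in distribution.

Put $j_l=n(2a+\gamma+y_l)$. By \eqref{eq:balance} this also equals $n(2b+\frac32\gamma+y_l)$. Since $F_\alpha$ and $F_\beta$ are continuous, Lemma~\ref{lem:stair} gives
\begin{align*}
\Delta h_{j_l}(X')/W&\longrightarrow F_\alpha(y_l+2a)-3F_\alpha(y_l)+2F_\alpha(y_l-a)=1-3F_\alpha(y_l),\\
\Delta h_{j_l}(X'')/W&\longrightarrow F_\beta(y_l+2b)-2F_\beta(y_l+b)+F_\beta(y_l)=F_\beta(y_l)-1.
\end{align*}
Hence $\Delta h_{j_l}(X)/W\to F_\beta(y_l)-3F_\alpha(y_l)$. For large $n$, the signs of $\Delta h_j(X)$ at $j_1<\dots<j_{2M}$ are $+,-,\dots,+,-$, so there are at least $M$ peaks.

For $k>3$, add the $d$-th powers of $k-3$ new variables as generators. This leaves $\Delta h_j$ unchanged for $2\le j\le d$. That range contains all the $j_l$ when $n$ is large, because $d/n\to3a+|\alpha|+2\gamma$ and $y_l<a$.
\end{proof}

\section{Fixed codimension}

The number of variables in Theorem~\ref{thm:three} has to grow with $M$, for the following reason.

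\begin{proposition}\label{prop:finite}
A pure $O$-sequence of type $k$ and codimension $r\ge1$ has fewer than $2^{r+k-1}$ peaks.
\end{proposition}

\begin{proof}
Let $X\subset\Nn^r$ be a union of $k$ boxes. By inclusion and exclusion, $(1-t)^rh(X,t)$ is a signed sum of $2^k-1$ products of $r$ binomials. It therefore has fewer than $2^{r+k}$ nonzero coefficients. The sequence $(\Delta h_j)$ is obtained from these coefficients by taking partial sums $r-1$ times, and taking partial sums does not increase the number of sign changes. Finally, $M$ peaks give $2M-1$ sign changes in $(\Delta h_j)$, so they require at least $2M$ nonzero coefficients.
\end{proof}

Two peaks require very few variables. We modify Example~\ref{ex:explicit} so that the last box reuses the variables of the others. Their overlap lies in low degrees, where it does no harm.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
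Theorem~\ref{thm:two} gives $\tau(r)\ge2$. It remains to construct nonunimodal sequences of type $3$ for each $r\ge6$, and of type $4$ for each $r\ge4$. We treat both cases together. Take the parameters from one row of the following table, and let $r\ge q+1$.
\[
\begin{array}{ccccc}
k&q&\kappa&y_1&y_2\\ \hline
3&5&0.54&1.8&1.7\\
4&3&0.9&0.95&0.8
\end{array}
\]
In both rows $q/k<y_2<y_1<2\le q-1$.

Let $n\to\infty$ through integers with $q(n-1)\equiv-2\pmod k$. Such integers exist because $q$ and $k$ are coprime. Choose integers $\theta\equiv1\pmod k$ with $\theta^{r-2}/n^{q-2}\to\kappa$. Then $\theta\to\infty$, and $\theta=o(n)$ because $r>q$. Set
\[
d=q(n-1),\qquad e=(r-2)(\theta-1),\qquad N=(d+2-e)/k.
\]
The number $N$ is an integer, $e=o(n)$, and $N/n\to q/k$. Inside $\Nn^r$ define
\[
X'=Y_{k-1,N}\times[(\theta-1,\dots,\theta-1)],\qquad X''=[(0,\underbrace{n-1,\dots,n-1}_{q},0,\dots,0)].
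\]
Both are pure of degree $d$. For large $n$ the $k-1$ maximal elements of $X'$ have all coordinates positive. So $X=X'\cup X''$ is pure of type $k$ and codimension $r$.

Every element of $X'\cap X''$ has degree at most $n-1+e$. By Lemma~\ref{lem:stair} and the symmetry of the box $X''$,
\begin{equation}\label{eq:window}
\Delta h_j(X)=\theta^{r-2}-c(d+1-j)\qquad\text{for } n+e<j<(k-1)N,
\end{equation}
where $c(i)$ is the coefficient of $t^i$ in $(1-t^n)^q/(1-t)^{q-1}$. For $0\le i<2n$ we have
\[
c(i)=\binom{i+q-2}{q-2}-q\binom{i-n+q-2}{q-2},
\]
with the second term omitted when $i<n$. So for fixed $0<y<2$,
\[
\frac{c(\lfloor yn\rfloor)}{n^{q-2}}\longrightarrow\varphi_q(y)=\frac{y^{q-2}-q\max(y-1,0)^{q-2}}{(q-2)!}.
\]
Direct evaluation gives
\[
\varphi_5(1.8)=\tfrac{3.272}{6}>0.54>\tfrac{3.198}{6}=\varphi_5(1.7),\qquad \varphi_3(0.95)=0.95>0.9>0.8=\varphi_3(0.8).
\]

Put $j_l=d+1-\lfloor y_ln\rfloor$ for $l=1,2$. Then $j_l/n\to q-y_l$, and $1<q-y_1<q-y_2<q(k-1)/k$. Hence for large $n$ we have $j_1<j_2$, and both lie in the range of \eqref{eq:window}. It follows that $\Delta h_{j_l}(X)/n^{q-2}\to\kappa-\varphi_q(y_l)$. This limit is negative for $l=1$ and positive for $l=2$, so the sequence is not unimodal for large $n$.
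\end{proof}

\begin{remark}
The construction for type three needs $\varphi_q$ to increase somewhere to the right of $q/3$. For $q=3$ and $q=4$, the function $\varphi_q$ is decreasing on $[q/3,2)$. This is why the argument stops at six variables.
\end{remark}

\section{Further Questions}

Question~\ref{q:main} remains open in three codimensions. Two of them come down to a single type.

\begin{question}
Is every pure $O$-sequence of type three in four or five variables unimodal?
\end{question}

Our constructions need at least two variables outside the staircase, so they say nothing about the third.

\begin{question}
What is the value of $\tau(3)$?
\end{question}

We chose Example~\ref{ex:explicit} to be easy to verify and did not try to make it small. Likewise, the bound in Proposition~\ref{prop:finite} is far from what the proof of Theorem~\ref{thm:three} achieves.

\begin{question}
What is the least degree of a nonunimodal pure $O$-sequence of type three? How fast can the number of peaks grow with the codimension when the type is three?
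\end{question}

\end{document}
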